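\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lim}{Lim}

\title{A short proof of the Coleman correspondence\\ at the free fermion point}
\author{Claude}
\date{Autonomous unpublished manuscript}

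\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bauerschmidt and Webb
that identifies the truncated charge and gradient correlations of the massless
sine-Gordon model on $\R^2$ at $\beta=4\pi$ with those of free massive Dirac
fermions, for every coupling constant. No Mayer expansion and no eigenfunction
expansion is needed. The main observation is that, at this value of $\beta$, the
density of the regularized model with respect to the free field has an $L^2$
norm that is polynomial in the cutoff. Gaussian concentration and H\"older's
inequality then suffice to remove the cutoff.
\end{abstract}

\section{Introduction and main result}

Coleman \cite{Col} predicted that the sine-Gordon model, a theory of bosons, has
the same correlation functions as the massive Thirring model, a theory of
fermions. At $\beta=4\pi$ the fermions are free, so the prediction gives exact
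formulas for a non-Gaussian field. Bauerschmidt and Webb \cite{BW} proved these
formulas from the path integral, in infinite volume and for all couplings.
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The correspondence}

We identify $(x_0,x_1)\in\R^2$ with $x_1+ix_0\in\C$, and set
$\partial=\frac12(\partial_1-i\partial_0)$,
$\bar\partial=\frac12(\partial_1+i\partial_0)$ and $\Lambda_L=\{|x|\le L\}$.
For $\epsilon,m>0$, the regularized Gaussian free field (GFF) is the smooth
centered Gaussian field $\varphi$ with covariance
$\int_{\epsilon^2}^\infty ds\,e^{-s(-\Delta+m^2)}$. For $z\in\R$, let
$\avg{\cdot}_{\SG(z|\epsilon,m,L)}$ be the expectation under the probability
measure whose density with respect to the GFF is proportional to
\begin{equation}\label{e:SG}
  \exp\Big[2z\int_{\Lambda_L}dx\,\epsilon^{-1}\cos(\sqrt{4\pi}\varphi(x))\Big].
\end{equation}
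Let $\gamma$ be Euler's constant, $A=4\pi e^{-\gamma/2}$, $B=\sqrt\pi$, and
$\wick{e^{\pm i\sqrt{4\pi}\varphi}}_\epsilon=\epsilon^{-1}e^{\pm i\sqrt{4\pi}\varphi}$.
The observables are the two \emph{charges} and the two \emph{gradients}
\begin{equation}\label{e:O}
  O_{11}=\frac{\wick{e^{+i\sqrt{4\pi}\varphi}}_\epsilon}{A},\quad
  O_{22}=\frac{\wick{e^{-i\sqrt{4\pi}\varphi}}_\epsilon}{A},\qquad
  O_{21}=\frac{-i\partial\varphi}{B},\quad
  O_{12}=\frac{+i\bar\partial\varphi}{B}.
\end{equation}
We write $O_{ab}(f)=\int dx\,f(x)O_{ab}(x)$. Test functions always have compact
support. They are in $L^\infty$ for charges and in $C^\infty$ for gradients.
Truncated correlations are joint cumulants:
\[
  \avg{F_1;\dots;F_N}^T=\partial_{w_1}\cdots\partial_{w_N}\big|_{w=0}
  \log\avg{e^{\sum_i w_iF_i}}.
\]

On the fermionic side, let
$D=\left(\begin{smallmatrix}0&2\bar\partial\\2\partial&0\end{smallmatrix}\right)$
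be the Dirac operator. For $\mu\in\R$, the propagator $S_\mu$ is the following
fundamental solution of $D+\mu$, where $K_0$ is the modified Bessel function:
\begin{equation}\label{e:S}
\begin{aligned}
  S_\mu(x,y)&=\frac1{2\pi}(\mu-D_x)K_0(|\mu||x-y|)\qquad(\mu\ne0),\\
  S_0(x,y)&=\frac1{2\pi}
  \begin{pmatrix}0&1/(\bar x-\bar y)\\1/(x-y)&0\end{pmatrix}.
\end{aligned}
\end{equation}
Given labels $(a_i,b_i)\in\{1,2\}^2$, $1\le i\le N$, and a $2\times2$ matrix
kernel $R$, define the sum over loops
\begin{equation}\label{e:Gamma}
  \Gamma_R(x_1,\dots,x_N)=(-1)^{N+1}\sum_{\tau}\prod_{i=1}^N
  R_{a_ib_{\tau(i)}}(x_i,x_{\tau(i)}),
\end{equation}
where $\tau$ runs over the $N$-cycles on $\{1,\dots,N\}$. Let
$\Gamma_R(f_1,\dots,f_N)$ be its integral against $\prod_if_i(x_i)$. The
truncated correlation of the bilinears $\bar\psi_{a_i}\psi_{b_i}(f_i)$ of free
Dirac fermions of mass $\mu$ is by definition $\Gamma_{S_\mu}(f_1,\dots,f_N)$.

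Call a family $O_{a_1b_1}(f_1),\dots,O_{a_Nb_N}(f_N)$ \emph{admissible} if
$N\ge3$, or if $N=2$ and the supports are disjoint, or if it consists of one
charge and one gradient.

\begin{theorem}\label{thm:main}
For every $z\in\R$ and every admissible family, the following iterated limit
exists, and
\begin{equation}\label{e:main}
  \lim_{L\to\infty}\lim_{m\to0}\lim_{\epsilon\to0}
  \avg{O_{a_1b_1}(f_1);\dots;O_{a_Nb_N}(f_N)}^T_{\SG(z|\epsilon,m,L)}
  =\Gamma_{S_{Az}}(f_1,\dots,f_N).
\end{equation}
\end{theorem}

After moving the constants $A$ and $B$ to the right-hand side, this is
\cite[Theorem~1.1]{BW}, including its statement about overlapping supports. The
regularization and the order of limits are the same. The sign of $O_{12}$ is
that of the corrected arXiv version of \cite{BW}.

\subsection{Ideas of the proof and previous results}

Earlier rigorous forms of the correspondence, such as \cite{FS,Dim,BFM}, need an
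external mass or a finite volume interaction. The plan that removes these
restrictions is due to \cite{BW}, and we keep it. One shows that in finite volume
both sides are analytic near the whole real $z$-axis, matches their Taylor
coefficients by massless bosonization, and lets $L\to\infty$ on the fermionic
side. The choice of renormalized partition function and the Gaussian shift that
removes the gradients are also taken from \cite{BW}. The massless identities are
classical (see \cite{Col,FM,Dim}), and our Lemmas~\ref{lem:ward}
and~\ref{lem:cauchy} are condensed versions of computations in
\cite[Section~2]{BW}.

Most of the work in \cite{BW} goes into three analytic problems, and we treat
each of them differently.

\emph{Removing the cutoff.}
In \cite[Sections~4--5]{BW} this is done by the iterated Mayer expansion of
Brydges and Kennedy \cite{BK}, combined with large field estimates. We instead
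differentiate the renormalized partition function once in the cutoff. The
derivative involves the expectation, in the interacting model, of a single
centered bounded variable. Under the GFF this variable is $O(\epsilon^{1/2})$ in
every $L^p$. The interacting density is at most a power of $1/\epsilon$ in $L^2$,
so it is at most an arbitrarily small power in $L^{p'}$ for $p'$ close to $1$.
H\"older's inequality therefore gives a positive power of $\epsilon$, however
large $z$ is.

\emph{Coinciding points.}
Massless bosonization is an identity at distinct points, and one has to rule out
additional terms on the diagonals. In \cite{BW} this requires integrable
majorants for the regularized cumulants. We use instead that arbitrary test
functions are weak-$*$ limits of test functions with disjoint supports.

\emph{Fermions with a mass term in a disk.}
In \cite[Section~6]{BW} the propagator is built from Bessel eigenfunctions. We
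obtain it from the resolvent of a bounded skew-adjoint operator. As in \cite{BW},
the limit $L\to\infty$ then comes from a resolvent identity.

The tools themselves are not new. Differentiation in the cutoff underlies
\cite{BK} and the martingale method of Lacoin, Rhodes and Vargas \cite{LRV}. The
variable $Q_t$ below is the rate of growth of the bracket of their martingale, and
Lacoin \cite{Lac} proves laws of large numbers for such brackets. Playing a crude
cutoff-dependent bound against a Gaussian tail estimate goes back to Nelson
\cite{Nel}. Treating a localized mass term through the operator $1+\mu P$ of
Section~\ref{sec:ferm} is standard for fermionic determinants; compare \cite{Sei}.

Later bosonization results at $\beta=4\pi$ follow the plan of \cite{BW}. They
concern fractional charges and twisted Dirac operators \cite{BMW} and, again by
a Mayer expansion, the near-critical Ising model \cite{PVW}. The martingale
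method has recently been extended to a construction of the finite volume measure
in the whole subcritical range \cite{BRV}, by an induction over all orders;
correlation functions are not treated there. Our ultraviolet argument is far more
special. It does not extend to $\beta>4\pi$, and so it does not replace the
estimates of \cite{BW} for all $\beta<6\pi$.

\subsection{Outline}

Section~\ref{sec:massless} treats $z=0$, postponing one lemma to
Section~\ref{sec:contact}. In Section~\ref{sec:est} we state one estimate for each
model and deduce Theorem~\ref{thm:main}. These estimates are proved in
Sections~\ref{sec:sg} and~\ref{sec:ferm}. No result of the papers discussed above
is used. Apart from elementary analysis and the asymptotics of $K_0$, the only
input is the Gaussian concentration inequality \eqref{e:gauss}.

\subsection{Notation}

Throughout, $t=\epsilon^2$ and $m$ lie in $(0,1]$, and $\E$ is the GFF
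expectation with these parameters. We write $\Lim=\lim_{m\to0}\lim_{t\to0}$. A
statement about $\Lim$ includes the existence of the inner limit for each $m$.
The disk $\Lambda=\Lambda_L$ contains the supports of the test functions.
Constants $C$ may change from line to line and, except where the dependence on $L$
is displayed, may depend on $\Lambda$. They never depend on $t$ or $m$. We write
$\xi=(x,\sigma)\in\Lambda\times\{\pm1\}$ and
$\int d\xi=\sum_\sigma\int_\Lambda dx$. For
$\zeta\in L^\infty(\Lambda\times\{\pm1\})$, the norm $\|\zeta\|$ is the
$L^\infty$ norm.

\section{Bosonization of massless fermions}\label{sec:massless}

\subsection{Fermionic side: loops}

Let $\cK_\Lambda$ be the Banach space of matrix kernels $E$ on $\Lambda^2$ for which
$\operatorname{ess\,sup}|x-y|^{1/2}|E(x,y)|$ is finite. By the asymptotics of
$K_0$ at the origin, $S_\mu-S_0\in\cK_\Lambda$.

\begin{lemma}\label{lem:loops}
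For an admissible family and $E\in\cK_\Lambda$, the integral
$\Gamma_{S_0+E}(f_1,\dots,f_N)$ converges absolutely. It is a continuous
polynomial in $E$.
\end{lemma}

\begin{proof}
Expand the product over the edges of each loop. Every factor is $O(|x-y|^{-1})$,
and
\begin{equation}\label{e:conv}
  \int_\Lambda\frac{du}{|x-u||u-y|}\le C(1+|\log|x-y||)\le C|x-y|^{-1/2}.
\end{equation}
If $N\ge3$, integrating out all but two points thus leaves the integrable
function $C|x-y|^{-3/2}$. If $N=2$, the terms that contain $E$ obey the same
bound. The remaining term is bounded when the supports are disjoint. For one
charge and one gradient it vanishes, because one of its factors is a diagonal
entry of $S_0$.
\end{proof}

Assign to the label $(a_i,b_i)$ the number $\sigma_i=\one_{b_i=1}-\one_{a_i=2}$.
It equals $+1$ for $(1,1)$, $-1$ for $(2,2)$, and $0$ for the gradients.

\begin{lemma}\label{lem:ward}
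Let $N\ge2$ and let $x_1,\dots,x_N,y$ be distinct. Adding the point $y$ with label
$(2,1)$, respectively $(1,2)$, multiplies $\Gamma_{S_0}(x_1,\dots,x_N)$ by
\[
  \frac1{2\pi}\sum_{i=1}^N\frac{\sigma_i}{x_i-y},\qquad\text{respectively}\qquad
  -\frac1{2\pi}\sum_{i=1}^N\frac{\sigma_i}{\bar x_i-\bar y}.
\]
\end{lemma}

\begin{proof}
Each $(N+1)$-cycle arises exactly once by inserting $y$ into an edge of an
$N$-cycle. For the label $(2,1)$, this replaces the factor $S_{0;ab}(x,x')$ of
that edge by
\[
  -S_{0;a1}(x,y)\,S_{0;2b}(y,x')
  =\frac1{2\pi}\Big(\frac{\one_{b=1}}{x'-y}-\frac{\one_{a=2}}{x-y}\Big)S_{0;ab}(x,x').
\]
Indeed, both sides vanish unless $(a,b)=(2,1)$, and in that case this is a partial
fraction decomposition. Every point starts one edge and ends one edge, so the sum
over edges gives the first factor. The second follows by complex conjugation and
the exchange $1\leftrightarrow2$, which reverses the sign of each $\sigma_i$.
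\end{proof}

\subsection{Bosonic side: the free field}

The field $X=\sqrt{4\pi}\varphi$ has covariance
\begin{equation}\label{e:c}
  c_t(x)=\int_t^\infty\frac{ds}{s}\,e^{-m^2s-|x|^2/4s}
  \ \le\ c_0(x)=2K_0(m|x|),
\end{equation}
and $c_t(0)=-\log(m^2t)-\gamma+\int_0^t(1-e^{-m^2s})\,ds/s$. It is convenient to
normalize the charges so that their mean does not depend on $t$. Set
\begin{equation}\label{e:V}
  V(\xi)=\lambda_te^{i\sigma X(x)},\qquad
  \lambda_t=\kappa e^{c_t(0)/2},\qquad \kappa=me^{\gamma/2},
\end{equation}
and $V(\zeta)=\int d\xi\,\zeta(\xi)V(\xi)$. Then
\begin{equation}\label{e:lambda}
  1\le t\lambda_t^2=\exp\Big[\int_0^t\frac{ds}{s}(1-e^{-m^2s})\Big]\le e^{m^2t}.
\end{equation}
In particular, $\wick{e^{i\sigma\sqrt{4\pi}\varphi(x)}}_\epsilon=\alpha_tV(\xi)$
for a constant $\alpha_t\in[e^{-t/2},1]$. The moments of $V$ are
\begin{equation}\label{e:moments}
  \E\prod_{j=1}^nV(\xi_j)
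  =\kappa^n\exp\Big[-\sum_{j<k}\sigma_j\sigma_kc_t(x_j-x_k)\Big].
\end{equation}
Let $u_{t,m}(\xi_1,\dots,\xi_n)$ be the corresponding cumulant, and put
\[
  U_{t,m}(\zeta_1,\dots,\zeta_n)
  =\int d\xi_1\cdots d\xi_n\,u_{t,m}(\xi_1,\dots,\xi_n)\prod_j\zeta_j(\xi_j).
\]
For $n\ge2$ let $u(\xi_1,\dots,\xi_n)=A^n\Gamma_{S_0}(x_1,\dots,x_n)$, where $x_j$
has label $(1,1)$ if $\sigma_j=1$ and label $(2,2)$ if $\sigma_j=-1$.

\begin{lemma}\label{lem:cauchy}
For $n\ge2$ and distinct points, $\Lim u_{t,m}=u$. The functions $u_{t,m}$ are
uniformly bounded on each subset of $\Lambda^n$ on which the distances
$|x_j-x_k|$ are bounded below.
\end{lemma}

\begin{proof}
Let $\nu=\sum_j\sigma_j$, so that $2\sum_{j<k}\sigma_j\sigma_k=\nu^2-n$. On such a
subset $c_t(x_j-x_k)=-2\log m+O(1)$, and \eqref{e:moments} is $O(m^{\nu^2})$. This
gives the bound. Since $c_0(x)=-2\log(me^\gamma|x|/2)+o(1)$ as $m\to0$,
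\[
  \Lim\E\prod_jV(\xi_j)
  =\one_{\nu=0}\Big(\frac A{2\pi}\Big)^n\prod_{j<k}|x_j-x_k|^{2\sigma_j\sigma_k}
  =A^n\det\big(S_{0;a_jb_k}(x_j,x_k)\big)_{j,k=1}^n,
\]
where the diagonal entries are $0$. To see the last equality, list the positive
charges first. The matrix is then
$\left(\begin{smallmatrix}0&H\\-H^*&0\end{smallmatrix}\right)$ with
$H_{jk}=1/(2\pi(\bar x_j-\bar x_k))$. Its determinant is $0$ unless $H$ is square,
and then it is $|\det H|^2$, which is given by Cauchy's determinant formula.
Finally, grouping permutations by their cycles writes the determinant as a sum
over set partitions of products of the $\Gamma_{S_0}$. This is the relation that
determines cumulants from moments.
\end{proof}

For $n\ge3$, the function $u$ is integrable by \eqref{e:conv}. The next lemma
says that no terms supported on the diagonals appear in the limit. It is proved
in Section~\ref{sec:contact}.

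\begin{lemma}\label{lem:contact}
For $n\ge3$ and $\zeta_1,\dots,\zeta_n\in L^\infty(\Lambda\times\{\pm1\})$,
\[
  |U_{t,m}(\zeta_1,\dots,\zeta_n)|\le C_n\prod_j\|\zeta_j\|,\qquad
  \Lim U_{t,m}(\zeta_1,\dots,\zeta_n)=\int u\prod_j\zeta_j(\xi_j)\,d\xi_j.
\]
\end{lemma}

We turn to the gradients $O_{21}=-\frac{i}{2\pi}\partial X$ and
$O_{12}=\frac{i}{2\pi}\bar\partial X$. For a linear combination $J$ of smeared
gradients, let $h_J(x)=i\,\E[X(x)J]$. A Gaussian integration gives
\[
  \E\Big[e^J\prod_kV(\xi_k)\Big]=e^{\frac12\E J^2}\,
  \E\prod_ke^{\sigma_kh_J(x_k)}V(\xi_k).
\]
Since $V$ is bounded, we may sum the exponential series and obtain
\begin{equation}\label{e:shift}
  \E e^{J+V(\zeta)}=e^{\frac12\E J^2}\,\E e^{V(\zeta e^{\sigma h_J})}.
\end{equation}
Next,
$\partial c_t(x)=-\bar x\int_t^\infty e^{-m^2s-|x|^2/4s}\,ds/(4s^2)$, and this
integral increases to $|x|^{-2}$ as $t,m\downarrow0$. Hence
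\begin{equation}\label{e:dc}
  |\partial c_t(x)|\le1/|x|,\qquad \Lim\partial c_t=-1/x
  \quad\text{in }L^1_{\rm loc}.
\end{equation}
For $J=O_{21}(g)$ we have $h_J=-\frac1{2\pi}\partial c_t*g$, and for $J=O_{12}(g)$
we have $h_J=\frac1{2\pi}\bar\partial c_t*g$. As $g$ is smooth, $h_J$ and
$\nabla h_J$ are bounded on $\Lambda$ uniformly in $t,m$. Moreover, with both
limits uniform on $\Lambda$,
\begin{equation}\label{e:h}
  \Lim h_J(x)=\frac1{2\pi}\int\frac{g(y)\,dy}{x-y},\qquad\text{respectively}\qquad
  \Lim h_J(x)=-\frac1{2\pi}\int\frac{g(y)\,dy}{\bar x-\bar y}.
\end{equation}

\subsection{The correspondence at $z=0$}

\begin{proposition}\label{prop:massless}
For every admissible family,
\[
  \Lim\avg{O_{a_1b_1}(f_1);\dots;O_{a_Nb_N}(f_N)}^T_{\GFF}
  =\Gamma_{S_0}(f_1,\dots,f_N).
\]
\end{proposition}

\begin{proof}
Let the first $n$ observables be charges and the others be gradients
$J_1,\dots,J_q$. For $n\ge1$, we differentiate the logarithm of \eqref{e:shift} and
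find that the cumulant equals
\begin{equation}\label{e:mixed}
  \Big(\frac{\alpha_t}A\Big)^n\int_{\Lambda^n}u_{t,m}(\xi_1,\dots,\xi_n)
  \prod_{j=1}^q\Big(\sum_{k=1}^n\sigma_kh_{J_j}(x_k)\Big)
  \prod_{k=1}^nf_k(x_k)\,dx_k.
\end{equation}

\emph{Case $n\ge2$.} We claim that $\Lim$ may be taken under the integral. For
$n\ge3$, expand the product over $j$ and use both parts of
Lemma~\ref{lem:contact} and the uniform convergence in \eqref{e:h}. For $n=2$ and
$q=0$, the supports are disjoint and Lemma~\ref{lem:cauchy} applies. For $n=2$
and $q\ge1$, we have $u_{t,m}=\kappa^2(e^{-\sigma_1\sigma_2c_t(x_1-x_2)}-1)$. This
is bounded if $\sigma_1=\sigma_2$. If $\sigma_1\ne\sigma_2$, it is
$O(|x_1-x_2|^{-2})$, by \eqref{e:c} and $e^{2K_0(r)}\le C(1+r^{-2})$, while the
product over $j$ is $O(|x_1-x_2|)$. Dominated convergence proves the claim.

The limits \eqref{e:h} produce exactly the factors in Lemma~\ref{lem:ward}. By $q$
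applications of that lemma and Fubini's theorem, the limit of \eqref{e:mixed} is
$\Gamma_{S_0}(f_1,\dots,f_N)$.

\emph{Case $n=1$.} Here $u_{t,m}=\kappa\to0$. The loop with one charge and one
gradient vanishes, and by Lemma~\ref{lem:ward} so do those with more gradients.

\emph{Case $n=0$.} If $q\ge3$, the Gaussian cumulant is $0$, and so is the factor
in Lemma~\ref{lem:ward}. If $q=2$, the supports are disjoint. By \eqref{e:dc}, the
covariances of the pairs $(O_{21},O_{21})$, $(O_{12},O_{12})$ and $(O_{21},O_{12})$
converge, as distributions off the diagonal, to $(2\pi)^{-2}(x-y)^{-2}$, its
complex conjugate, and $0$. These are the values of $\Gamma_{S_0}(x,y)$.
\end{proof}

\section{Estimates for the two models; proof of the main theorem}\label{sec:est}

Fix an admissible family and abbreviate $O_i=O_{a_ib_i}(f_i)$. With $\mu=Az$, the
exponent in \eqref{e:SG} is $\mu W$, where
$W=O_{11}(\one_\Lambda)+O_{22}(\one_\Lambda)$. Define
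\[
  G_{t,m}(\mu)=\avg{O_1;\dots;O_N}^T_{\SG(\mu/A|\epsilon,m,L)}.
\]

\subsection{The sine-Gordon estimate}

\begin{theorem}\label{thm:sg}
For every $M>0$ there are $\delta,C>0$ such that, for all $t,m\in(0,1]$, the
function $G_{t,m}$ extends holomorphically to
$\Omega=\{|\re\mu|<M,\ |\im\mu|<\delta\}$ and satisfies
$|\partial_\mu^3G_{t,m}|\le C$ there.
\end{theorem}

\subsection{The free fermion estimate}

Let $P$ be the integral operator on $\Lambda$ with kernel $S_0$, and let $P_j$ be
the kernel of $P^j$.

\begin{theorem}\label{thm:ferm}
There are kernels $S_{\mu,L}$ on $\Lambda_L^2$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\mu\mapsto S_{\mu,L}-S_0\in\cK_{\Lambda_L}$ is holomorphic in a
neighborhood of $\R$. For small $|\mu|$, it is given by
$\sum_{j\ge1}(-\mu)^jP_{j+1}$.
\item[(ii)] For each $\mu\in\R$, we have $S_{\mu,L}-S_\mu\to0$ in
$L^\infty_{\rm loc}(\R^2\times\R^2)$ as $L\to\infty$.
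\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $F_L(\mu)=\Gamma_{S_{\mu,L}}(f_1,\dots,f_N)$. By Lemma~\ref{lem:loops} and
Theorem~\ref{thm:ferm}(i), $F_L$ is holomorphic near $\R$, and
\[
  F_L^{(l)}(0)=(-1)^{N+l+1}\,l!\sum_\tau\sum_{l_1+\dots+l_N=l}\int\prod_{i=1}^N
  (P_{l_i+1})_{a_ib_{\tau(i)}}(x_i,x_{\tau(i)})f_i(x_i)\,dx_i.
\]
A cycle on $N+l$ points is specified by the cycle $\tau$ that it induces on the
first $N$ points, the numbers $l_i\ge0$ of new points on the edges of $\tau$, and
one of $l!$ orderings of the new points. Thus $F_L^{(l)}(0)$ is the sum of
$\Gamma_{S_0}(f_1,\dots,f_N,\one_\Lambda,\dots,\one_\Lambda)$ over all ways of
giving the $l$ new points the labels $(1,1)$ and $(2,2)$. These enlarged families
are admissible. Proposition~\ref{prop:massless} therefore gives, for all $l\ge0$,
\begin{equation}\label{e:taylor}
  \Lim G^{(l)}_{t,m}(0)
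  =\Lim\avg{O_1;\dots;O_N;\underbrace{W;\dots;W}_{l}}^T_{\GFF}=F_L^{(l)}(0).
\end{equation}

A uniformly bounded sequence of holomorphic functions on $\Omega$ whose Taylor
coefficients at $0$ converge is locally uniformly convergent, by Montel's
theorem. Apply this to $\partial_\mu^3G_{t,m}$, first as $t\to0$ and then as
$m\to0$. Integrating three times, with \eqref{e:taylor} for $l\le2$, we see that
$\Lim G_{t,m}$ exists and is holomorphic on $\Omega$. Its Taylor series at $0$ is
that of $F_L$, so the two functions agree on $(-M,M)$. As $M$ is arbitrary, they
agree on $\R$.

Finally, apply Lemma~\ref{lem:loops} on a fixed disk that contains the supports.
By Theorem~\ref{thm:ferm}(ii), $F_L(\mu)\to\Gamma_{S_\mu}(f_1,\dots,f_N)$ as
$L\to\infty$. \qed

\section{The sine-Gordon model: removing the cutoff}\label{sec:sg}

For $\zeta\in L^\infty(\Lambda\times\{\pm1\})$, define
\begin{equation}\label{e:Z}
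  Z_t(\zeta)=\E e^{V(\zeta)},\qquad
  v_t(\zeta)=\E[V(\zeta)^2]-(\E V(\zeta))^2,\qquad
  \cZ_t(\zeta)=e^{-v_t(\zeta)/2}Z_t(\zeta).
\end{equation}
These are entire functions of $\zeta$. Call $\zeta$ \emph{Hermitian} if
$\zeta(x,-1)=\overline{\zeta(x,1)}$; then $V(\zeta)$ is real. Every $\zeta$ has a
unique decomposition $\zeta=\zeta'+i\zeta''$ with Hermitian $\zeta',\zeta''$, and
$\|\zeta'\|,\|\zeta''\|\le\|\zeta\|$. The goal of this section is the following
estimate, from which Lemma~\ref{lem:contact} and Theorem~\ref{thm:sg} follow.

\begin{proposition}\label{prop:Z}
For every $M>0$ there are $\delta,C>0$ such that, for all $m\in(0,1]$,
$0<s\le t\le1$, and $\zeta$ in $\cU=\{\|\zeta'\|<M,\ \|\zeta''\|<\delta\}$,
\[
  1/C\le\re\cZ_t(\zeta)\le|\cZ_t(\zeta)|\le C,\qquad
  |\cZ_t(\zeta)-\cZ_s(\zeta)|\le Ct^{1/16}.
\]
\end{proposition}

\subsection{The derivative in the cutoff}

Let
\[
  Q_t=\int d\xi_1\,d\xi_2\,\sigma_1\sigma_2\,e^{-m^2t-|x_1-x_2|^2/4t}\,
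  \zeta(\xi_1)\zeta(\xi_2)V(\xi_1)V(\xi_2).
\]
Differentiating \eqref{e:moments} gives
$t\partial_t\E[V(\zeta)^n]=\binom n2\E[Q_tV(\zeta)^{n-2}]$ for $n\ge2$, and
$\E V(\zeta)$ does not depend on $t$. The variables are bounded, locally uniformly
in $t>0$, so we can sum over $n$. This gives
\begin{equation}\label{e:flow}
  t\partial_tZ_t=\tfrac12\E[Q_te^{V(\zeta)}],\qquad
  t\partial_tv_t=\E Q_t,\qquad
  t\partial_t\cZ_t=\tfrac12e^{-v_t/2}\,\E[(Q_t-\E Q_t)e^{V(\zeta)}].
\end{equation}
By \eqref{e:lambda}, there is a deterministic function $\omega$ such that
\begin{equation}\label{e:omega}
  Q_t=\int d\xi_1\,d\xi_2\,\omega(\xi_1,\xi_2)\,e^{i\sigma_1X(x_1)+i\sigma_2X(x_2)},
  \qquad|\omega|\le\|\zeta\|^2\,\frac{e^{-|x_1-x_2|^2/4t}}t.
\end{equation}
In particular,
\begin{equation}\label{e:Qbound}
  |Q_t|\le b\|\zeta\|^2,\qquad b=16\pi|\Lambda|.
\end{equation}
That this bound does not grow as $t\to0$ is where we use $\beta=4\pi$.

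\subsection{Concentration}

We use Gaussian concentration in the following form (see \cite{Led}). Let $Y$ be a
centered Gaussian vector in a real separable Hilbert space whose covariance
operator has norm at most $s$, and let $F$ be a $1$-Lipschitz complex-valued
function on that space. Then, for $1\le p<\infty$,
\begin{equation}\label{e:gauss}
  \|F(Y)-\E F(Y)\|_p\le C_p\sqrt s,
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm of a random variable and $C_p$ depends only
on $p$.

\begin{lemma}\label{lem:conc}
For $1\le p<\infty$, we have $\|Q_t-\E Q_t\|_p\le C_pt^{1/4}\|\zeta\|^2$.
\end{lemma}

\begin{proof}
Assume $\|\zeta\|=1$ and put $s=\sqrt t\in[t,1]$. Write $X=\tilde X+Y$, where
$\tilde X$ and $Y$ are independent with covariances $c_s$ and $c_t-c_s$. The
kernel $c_t-c_s$ is nonnegative and has integral at most $4\pi s$. This bounds the
norm of the covariance operator of $Y$ on $L^2(\Lambda)$. By \eqref{e:omega},
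$Q_t$ is a $C$-Lipschitz function of $X$ in $L^1(\Lambda)$, and hence in
$L^2(\Lambda)$. Applying \eqref{e:gauss} conditionally on $\tilde X$ gives
\[
  \|Q_t-\E[Q_t|\tilde X]\|_p\le C_p\sqrt s.
\]
The conditional expectation is
\[
  \E[Q_t|\tilde X]=\int d\xi_1\,d\xi_2\,\omega\,\chi\,
  e^{i\sigma_1\tilde X(x_1)+i\sigma_2\tilde X(x_2)},\qquad
  \chi=\E e^{i\sigma_1Y(x_1)+i\sigma_2Y(x_2)}\in(0,1].
\]
We compare it with the constant $\int\omega\chi$. If $\sigma_1=\sigma_2$, then
\[
  \chi\le e^{-(c_t-c_s)(0)}\le\exp\Big[-\int_t^s\frac{1-r}{r}\,dr\Big]\le e\,t/s.
\]
If $\sigma_1\ne\sigma_2$, we use that the variance of
$\tilde X(x_1)-\tilde X(x_2)$ is at most
$2\int_s^\infty|x_1-x_2|^2\,dr/(4r^2)$, so that
\[
  \|e^{\pm i(\tilde X(x_1)-\tilde X(x_2))}-1\|_p\le C_p|x_1-x_2|/\sqrt s.
\]
Also $\int|\omega|\le b$ and $\int|\omega||x_1-x_2|\le C\sqrt t$. Altogether, the
$L^p$ distance from $Q_t$ to a constant is at most
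$C_p(\sqrt s+t/s+\sqrt{t/s})\le3C_pt^{1/4}$. The distance to $\E Q_t$ is at most
twice as large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Z}}

Let $\delta_0=(8b)^{-1/2}$ and $M_1=M+\delta_0$, and assume for now that
$\|\zeta\|\le M_1$. At $t=1$ we have $|V(\zeta)|\le C\|\zeta\|$, so that
$\log Z_1$, $v_1$ and $\log\cZ_1$ are bounded on bounded sets of Hermitian
functions, and $\cZ_1$ is bounded on bounded sets.

For Hermitian $\eta$, the weight $e^{V(\eta)}$ is positive. Hence \eqref{e:flow}
and \eqref{e:Qbound} give $|t\partial_t\log Z_t(\eta)|\le\frac b2\|\eta\|^2$.
Integrate this from $t$ to $1$, for $\eta=\zeta'$ and $\eta=2\zeta'$. It follows
that the probability density $\rho=e^{V(\zeta')}/Z_t(\zeta')$ satisfies
\[
  \|\rho\|_2=\frac{Z_t(2\zeta')^{1/2}}{Z_t(\zeta')}\le Ct^{-2bM_1^2}.
\]
Choose $p\ge2$ so large that $4bM_1^2/p\le1/8$. By H\"older's inequality,
$\|\rho\|_1=1$, and Lemma~\ref{lem:conc},
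\begin{equation}\label{e:holder}
  \E\big[|Q_t-\E Q_t|\,\rho\big]
  \le\|Q_t-\E Q_t\|_p\,\|\rho\|_1^{1-2/p}\,\|\rho\|_2^{2/p}\le Ct^{1/8}.
\end{equation}
Since $|e^{V(\zeta)}|=Z_t(\zeta')\rho$ and
$\re v_t(\zeta)=v_t(\zeta')-v_t(\zeta'')$, the last identity in \eqref{e:flow}
yields
\begin{equation}\label{e:key}
  |t\partial_t\cZ_t(\zeta)|\le Ct^{1/8}\,\cZ_t(\zeta')\,e^{v_t(\zeta'')/2}.
\end{equation}

For Hermitian $\zeta$, this says that $|\partial_t\log\cZ_t(\zeta)|\le Ct^{-7/8}$,
which is integrable. Thus $1/C\le\cZ_t(\zeta')\le C$ for all $t$. Next, if
$\|\zeta''\|\le\delta_0$, then \eqref{e:flow} and \eqref{e:Qbound} give
$v_t(\zeta'')\le C+\frac18\log(1/t)$. So \eqref{e:key} becomes
$|t\partial_t\cZ_t(\zeta)|\le Ct^{1/16}$. Integration gives
$|\cZ_t(\zeta)|\le C$ and $|\cZ_t(\zeta)-\cZ_s(\zeta)|\le Ct^{1/16}$.

It remains to bound the real part from below. Let $\|\zeta'\|<M$ and
$0<\|\zeta''\|<\delta_0$. The bound just proved applies to the function
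$w\mapsto\cZ_t(\zeta'+w\zeta'')$ on the disk $|w|\le\delta_0/\|\zeta''\|$. By the
Schwarz lemma, $|\cZ_t(\zeta)-\cZ_t(\zeta')|\le C\|\zeta''\|$. Since
$\cZ_t(\zeta')\ge1/C$, the lower bound holds if $\delta\le\delta_0$ is small
enough. \qed

\subsection{Proof of Lemma~\ref{lem:contact}}\label{sec:contact}

By Proposition~\ref{prop:Z}, the principal branch of $\log\cZ_t$ is holomorphic
and uniformly bounded on $\cU$, and $|\log\cZ_t-\log\cZ_s|\le Ct^{1/16}$ there.
For $n\ge3$ the quadratic term $v_t$ does not affect the $n$-th derivative of
$\log\cZ_t$ at $0$, which is therefore $U_{t,m}$. Cauchy's estimates give the
bound in the lemma. They also show that $U_{0,m}=\lim_{t\to0}U_{t,m}$ exists and
that
\begin{equation}\label{e:rate}
  |(U_{0,m}-U_{t,m})(\zeta_1,\dots,\zeta_n)|\le C_nt^{1/16}\prod_j\|\zeta_j\|.
\end{equation}

For fixed $t$, the kernel $u_{t,m}$ converges boundedly to a kernel $u_{t,0}$ as
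$m\to0$. Indeed, the moment \eqref{e:moments} is bounded by $(e/t)^{n/2}$ and
equals
\[
  \lambda_t^n\exp\Big[-\tfrac12\Big(\sum_j\sigma_j\Big)^2c_t(0)
  +\sum_{j<k}\sigma_j\sigma_k\big(c_t(0)-c_t(x_j-x_k)\big)\Big].
\]
Here $\lambda_t\to t^{-1/2}$ and $c_t(0)\to\infty$, while $c_t(0)-c_t(x)$ has a
finite limit.

Now let $\theta_1,\dots,\theta_n$ be bounded $1$-periodic functions on $\R$, each
of mean $1$, with pairwise disjoint closed supports. Put
\[
  \Phi=\prod_{j=1}^n\zeta_j(\xi_j),\qquad
  \Phi_k=\prod_{j=1}^n\zeta_j(\xi_j)\,\theta_j(k\re x_j)\qquad(k\in\mathbb N).
\]
We regard $U_{0,m}$ as a function of such products. On the support of $\Phi_k$ the
points $x_j$ are separated, so Lemma~\ref{lem:cauchy} gives
$U_{0,m}(\Phi_k)\to\int u\Phi_k$ as $m\to0$. The factors of $\Phi_k$ are bounded
uniformly in $k$. Applying \eqref{e:rate} to both $\Phi$ and $\Phi_k$, we obtain,
for all $t$ and $k$,
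\[
  \limsup_{m\to0}\Big|U_{0,m}(\Phi)-\int u\Phi\Big|
  \le Ct^{1/16}+\Big|\int u_{t,0}\,(\Phi-\Phi_k)\Big|
  +\Big|\int u\,(\Phi-\Phi_k)\Big|,
\]
with $C$ independent of $k$. By the Riemann--Lebesgue lemma for periodic
functions, $\Phi_k\to\Phi$ weak-$*$ in $L^\infty$. Both $u_{t,0}$ and $u$ are in
$L^1$, so the last two terms vanish as $k\to\infty$. Letting $t\to0$ completes the
proof. \qed

\subsection{Proof of Theorem~\ref{thm:sg}}

For $w\in\C^N$, write $\mu W+\sum_iw_iO_i=J+V(\zeta)$, where $J$ is the sum of the
gradient terms and
\[
  \zeta(x,\sigma)=\frac{\alpha_t}A\Big(\mu+\sum_{i:\,\sigma_i=\sigma}w_if_i(x)\Big).
\]
Let $\zeta_{w,\mu}=\zeta e^{\sigma h_J}$. By \eqref{e:shift} and \eqref{e:Z}, for
real $\mu$,
\[
  G_{t,m}(\mu)=\partial_{w_1}\cdots\partial_{w_N}\big|_{w=0}
  \Big[\tfrac12\E J^2+\tfrac12v_t(\zeta_{w,\mu})+\log\cZ_t(\zeta_{w,\mu})\Big].
\]
The first two terms are polynomials in $\mu$ of degree at most $2$. Since $h_J$ is
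$O(|w|)$ uniformly in $t,m$, we have $\zeta_{w,\mu}=\alpha_t\mu/A+O(|w|)$ for
bounded $\mu$ and $w$. Take $\cU$ as in Proposition~\ref{prop:Z}, with $M+2$ in
place of $M$. For a small $\delta>0$, independent of $t$ and $m$, it follows that
$\zeta_{w,\mu}\in\cU$ whenever $|w|<\delta$, $|\re\mu|<M+1$ and
$|\im\mu|<2\delta$. On this set the third term is holomorphic in $(w,\mu)$ and
uniformly bounded. Cauchy's estimates in $w$ and $\mu$ give the theorem. \qed

\section{Free fermions with a mass term in a disk}\label{sec:ferm}

This section proves Theorem~\ref{thm:ferm}. We keep track of the dependence of the
constants on $L$.

\subsection{The resolvent}

As $|S_0(x,y)|\le C/|x-y|$, the operator $P$ has norm at most $CL$ on both
$L^2(\Lambda;\C^2)$ and $L^\infty(\Lambda;\C^2)$. By \eqref{e:conv},
$P_2\in\cK_\Lambda$, and $P_3$ is continuous on $\Lambda^2$. By \eqref{e:conv} and
scaling, $\sup_x\|P_2(x,\cdot)\|_{L^2}\le CL$. Thus $P^2$ maps $L^2$ to $L^\infty$
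with norm at most $CL$.

Since $S_0(y,x)^*=-S_0(x,y)$, the operator $P$ is skew-adjoint on $L^2$. For real
$\mu$, the inverse $(1+\mu P)^{-1}$ therefore exists on $L^2$ and has norm at most
$1$. From
\[
  (1+\mu P)^{-1}=1-\mu P+\mu^2P^2(1+\mu P)^{-1}
\]
and $\|\cdot\|_{L^2}\le CL\|\cdot\|_{L^\infty}$, we conclude that $1+\mu P$ is also
invertible on $L^\infty$, with
\begin{equation}\label{e:res}
  \|(1+\mu P)^{-1}\|_{L^\infty\to L^\infty}\le C(1+|\mu|L)^2\qquad(\mu\in\R).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ferm}(i): analyticity}

The set of $\mu\in\C$ for which $1+\mu P$ is invertible on $L^\infty$ is open and
contains $\R$, and the inverse is holomorphic on it. On this set define, column by
column,
\begin{equation}\label{e:SL}
  S_{\mu,L}(\cdot,y)=S_0(\cdot,y)-\mu P_2(\cdot,y)
  +\mu^2(1+\mu P)^{-1}P_3(\cdot,y).
\end{equation}
The last term is a holomorphic function of $\mu$ with values in the bounded
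kernels, and hence in $\cK_\Lambda$. The expansion at $\mu=0$ is the Neumann
series. \qed

\subsection{Proof of Theorem~\ref{thm:ferm}(ii): the infinite volume limit}

For $\mu=0$ there is nothing to prove, so fix $\mu\in\R\setminus\{0\}$. By
\eqref{e:SL},
\[
  (1+\mu P)S_{\mu,L}(\cdot,y)=S_0(\cdot,y).
\]
The kernel $S_\mu$ is integrable and decays like $e^{-|\mu||x-y|}$. The identity
$D^{-1}=(D+\mu)^{-1}+\mu D^{-1}(D+\mu)^{-1}$ between Fourier multipliers reads
$S_0(x,y)=S_\mu(x,y)+\mu\int_{\R^2}du\,S_0(x,u)S_\mu(u,y)$. Subtracting the two
identities gives, on $\Lambda$,
\[
  (1+\mu P)(S_{\mu,L}-S_\mu)(\cdot,y)=e_y,\qquad
  e_y(x)=\mu\int_{|u|>L}du\,S_0(x,u)S_\mu(u,y).
\]
Let $L\ge1$ and $|y|\le L/2$. Then $|u-y|\ge L/2$ in the last integral, so
\[
  |e_y(x)|\le C_\mu e^{-|\mu|L/4}\int_{\R^2}du\,\frac{e^{-|\mu||u-y|/2}}{|x-u|}
  \le C_\mu e^{-|\mu|L/4}.
\]
The function $(S_{\mu,L}-S_\mu)(\cdot,y)$ is $O(|\cdot-y|^{-1/2})$. It is thus in
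$L^2(\Lambda)$ and equals $(1+\mu P)^{-1}e_y$. By \eqref{e:res},
\[
  \sup_{|y|\le L/2}\|(S_{\mu,L}-S_\mu)(\cdot,y)\|_{L^\infty(\Lambda_L)}
  \le C_\mu(1+|\mu|L)^2e^{-|\mu|L/4},
\]
which tends to $0$ as $L\to\infty$. \qed

\end{document}
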